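\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{defin}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lema}[theo]{Lemma}
\newtheorem{exam}[theo]{Example}

\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\des}{\mathrm{des}}
\newcommand{\maj}{\mathrm{maj}}
\newcommand{\pf}{\medskip\noindent{\bf Proof:} }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}
\title{Two-sided coinvariants\\ and G\"obel's bound for skew polynomial rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The invariants of a permutation group acting on $n$ commuting variables are
generated in degree at most $\max\{n,\binom n2\}$ (see \cite{GS}, \cite{Go}).
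For the $(-1)$-skew polynomial ring, in which distinct variables anticommute,
Kirkman, Kuzmanovich and Zhang \cite{KKZ} obtained a bound of order
$\frac34n^2$. We prove that in characteristic zero the skew invariants are
generated in degree at most $\max\{2n-1,\binom n2\}$, so that G\"obel's bound
holds unchanged for $n\geq5$. This is deduced from a two-sided analogue of
Chevalley's theorem on coinvariants.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Degree bounds for generators are among the oldest topics of invariant theory.
For a finite group in characteristic zero Noether \cite{No} showed that the
order of the group is such a bound. Permutation groups do much better. If
$G\subset S_n$ permutes $n$ commuting variables, then the invariants are
generated in degree at most $\max\{n,\binom n2\}$. This is known as
{\em G\"obel's bound} \cite{Go}; in characteristic zero it is already contained
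in \cite{GS}. A recent version for vector invariants can be found in \cite{RS}.

Far less is known once the variables stop commuting. We refer to \cite{Ki} for
a survey, and to \cite{FKMP}, \cite{Ga}, \cite{KWZ} for work on Noether's bound
in this setting. The basic test case is the {\em $(-1)$-skew polynomial ring}
$$
A=K\langle\theta_1,\ldots,\theta_n\rangle/(\theta_i\theta_j+\theta_j\theta_i\mid i\neq j),
\qquad \deg\theta_i=1,
$$
on which $S_n$ acts by permuting the generators. Throughout the paper $K$ is a
field of characteristic zero. For $G\subset S_n$ let $\beta(G)$ be the least $d$
such that the algebra $A^G$ is generated in degrees at most $d$. Noether's bound
fails here, since $\beta(S_2)=3$.

Kirkman, Kuzmanovich and Zhang took up the problem of finding the analogue of
G\"obel's bound for $A$. They showed in \cite{KKZ} (Section~2) that
G\"obel's method gives $\beta(G)\leq n^2$, and they improved this to
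\begin{equation}\label{eqn:kkz}
\beta(G)\leq\binom n2+\left\lfloor\frac n2\right\rfloor
\left(\left\lfloor\frac n2\right\rfloor+1\right)\sim\frac34\,n^2 .
\end{equation}
As far as we know, (\ref{eqn:kkz}) has remained the best general bound.

Here we remove the second summand altogether and prove
(Theorem~\ref{thm:gobel}) that
$$
\beta(G)\leq\max\left\{2n-1,\binom n2\right\}.
$$
The reason is that the quotient of $A$ by all left and all right multiples of
the symmetric elements of positive degree is the regular representation of
$S_n$, with top degree exactly $\binom n2$ (Theorem~\ref{thm:main}). The result
is sharp for the generation of $A^G$ as a bimodule over $A^{S_n}$, and the bound
on $\beta(G)$ is attained for $n\leq4$ (Section~\ref{sec:sharp}). We do not
determine the largest value of $\beta(G)$ for $n\geq5$.

\subsection{Coinvariants}
\label{sec:coinvariants}

In the commutative case the number $\binom n2$ has a well known explanation.
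The coinvariant algebra of $S_n$ is the quotient of the polynomial ring by the
symmetric polynomials without constant term. By Chevalley \cite{Ch} it carries
the regular representation. By a formula of Lusztig and Stanley \cite{St79},
each standard Young tableau $T$ of shape $\lambda$ contributes a copy of the
irreducible representation $V_\lambda$ in degree
$$
\maj(T).
$$
Recall that $i$ is a {\em descent} of $T$ if $i+1$ lies in a lower row than $i$,
that $\maj(T)$ is the sum of the descents, and that $\des(T)$ is their number.
The largest value of $\maj$ is $\binom n2$, and G\"obel's bound follows by
averaging over $G$.

The bound (\ref{eqn:kkz}) is obtained in a related way, by regarding $A$ as a
one-sided module over a subalgebra of $A^{S_n}$. An algebra generator, however,
is already superfluous if it is a sum of left multiples and right multiples of
other invariants. When both sides are used, the commutative picture comes back
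almost unchanged. Each tableau $T$ again contributes one copy of $V_\lambda$,
now in degree
$$
2\,\maj(T)-\des(T)^2 ,
$$
and the largest value of this statistic is again $\binom n2$.

The proof separates left and right multiplication into exterior products and
contractions. This presents the two-sided quotient as a direct sum of modules
over a commutative polynomial ring. We resolve these modules by the geometric
technique of Kempf, Lascoux and Weyman \cite{We}, applied to a Grassmannian, and
read off their characters from the resolutions.

\section{Two-sided coinvariants}
\label{sec:two-sided}

None of our statements is affected by an extension of the field, so we assume
that $K$ is algebraically closed.

The elements $x_i:=\theta_i^2$ are central in $A$. They generate a polynomial
ring $R=K[x_1,\ldots,x_n]$, over which $A$ is free on the products
$\theta_{i_1}\cdots\theta_{i_a}$ with $i_1<\ldots<i_a$. Let $E=K^n$ be the
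permutation representation, with basis $e_1,\ldots,e_n$. We identify
$$
A=\bigoplus_{a=0}^n R\otimes\Lambda^aE
$$
by sending a product $\theta_{i_1}\cdots\theta_{i_a}$ of distinct generators to
$e_{i_1}\wedge\ldots\wedge e_{i_a}$. This identification is $R$-linear and
$S_n$-equivariant. An element of $R\otimes\Lambda^aE$ which has degree $d$ in
the variables $x_i$ has degree $2d+a$ in $A$.

Write $\iota_\psi$ for the contraction with a linear form $\psi$, and $\iota_i$
for the contraction with the $i$-th coordinate $e_i^*$. For $r\geq0$ put
$$
P_r=\sum_{i=1}^n\theta_i^{2r+1},\qquad
W_r=\sum_{i=1}^n x_i^r\,e_i\wedge(\,\cdot\,),\qquad
J_r=\sum_{i=1}^n x_i^{r+1}\iota_i ,
$$
and let $p_r=x_1^r+\ldots+x_n^r$.

\begin{prop}\label{prop:clifford}
If $\omega\in R\otimes\Lambda^aE$, then
$$
P_r\,\omega=W_r\omega+J_r\omega,\qquad
\omega\,P_r=(-1)^a(W_r\omega-J_r\omega).
$$
\end{prop}

\pf Since $\theta_i^{2r+1}=x_i^r\theta_i$, it is enough to check that
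$$
\theta_i\,\omega=e_i\wedge\omega+x_i\iota_i\omega,\qquad
\omega\,\theta_i=(-1)^a(e_i\wedge\omega-x_i\iota_i\omega)
$$
when $\omega$ is a product of $a$ distinct generators. If $\theta_i$ is not one
of them, it anticommutes with each of them and both formulas are clear.
Otherwise we may assume that $\omega=\theta_i\eta$, and then
$\theta_i\omega=x_i\eta$ and $\omega\theta_i=(-1)^{a-1}x_i\eta$. \epf

Let $\Gamma=A^{S_n}$, and let $\Gamma_+$ be its part of positive degree. The
generators of $\Gamma$ were found in \cite{KKZ}. We include a short proof.

\begin{prop}\label{prop:gamma}
The algebra $\Gamma$ is generated by $P_0,\ldots,P_{n-1}$, and
$\beta(S_n)=2n-1$.
\end{prop}

\pf By Solomon's theorem \cite{So}, the module $(R\otimes\Lambda E)^{S_n}$ is
free over $R^{S_n}$ on the elements $W_{r_1}\cdots W_{r_a}1$ with
$0\leq r_1<\ldots<r_a\leq n-1$. By Proposition~\ref{prop:clifford}, the product
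$P_{r_1}\cdots P_{r_a}$ differs from this element by invariants of smaller
exterior degree. Hence these products also form a basis of $\Gamma$ over
$R^{S_n}=K[p_1,\ldots,p_n]$. The first assertion now follows from the identity
$$
P_rP_s+P_sP_r=2p_{r+s+1}.
$$
It also follows that $\Gamma/(p_1,\ldots,p_n)\Gamma$ is an exterior algebra on
the images of $P_0,\ldots,P_{n-1}$. So a generator of degree
$\deg P_{n-1}=2n-1$ is needed. \epf

\begin{defin}\label{def:coinvariants}
The space of {\em two-sided coinvariants} is the graded $S_n$-module
$$
C=A/(\Gamma_+A+A\,\Gamma_+).
$$
\end{defin}

The subspace $\Gamma_+A+A\,\Gamma_+$ is in general not an ideal of $A$, but it
is an $R$-submodule. The next proposition is the starting point of everything
that follows.

\begin{prop}\label{prop:split}
There is a decomposition $C=\bigoplus_{a=0}^nC_a$, where
$$
C_a=(R\otimes\Lambda^aE)\Big/\sum_{r\geq0}
\Big(W_r(R\otimes\Lambda^{a-1}E)+J_r(R\otimes\Lambda^{a+1}E)\Big).
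$$
\end{prop}

\pf By Proposition~\ref{prop:gamma}, the subspace $\Gamma_+A+A\,\Gamma_+$ is
spanned by the elements $P_r\omega$ and $\omega P_r$, where $r\geq0$ and
$\omega$ is homogeneous for the exterior degree. By
Proposition~\ref{prop:clifford} these two elements span the same subspace as
$W_r\omega$ and $J_r\omega$. \epf

\section{Bundles on the Grassmannian}
\label{sec:bundles}

Fix $0\leq a\leq n$ and put $b=n-a$. Let $\Gr$ be the Grassmannian of
$b$-dimensional subspaces of $E$, with its tautological sequence
$$
0\rightarrow\cS\rightarrow E\otimes\cO_{\Gr}\rightarrow\cQ\rightarrow0 .
$$
The bundles $\cS$ and $\cQ$ have ranks $b$ and $a$. We write $S_\mu$ for the
Schur functor of a nonincreasing integer sequence $\mu$, and
$\rho=(n-1,\ldots,1,0)$.

\begin{lema}\label{lem:bott}
{\bf (Bott's theorem, \cite{We}, Corollary~4.1.9)}
Let $\mu\in\mathbb Z^a$ and $\nu\in\mathbb Z^b$ be nonincreasing, and let
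$\gamma=(\mu,\nu)+\rho$. If $\gamma$ has a repeated entry, then
$S_\mu\cQ\otimes S_\nu\cS$ has no cohomology. Otherwise its only nonzero
cohomology group is $S_{\gamma^+-\rho}E$, where $\gamma^+$ is the decreasing
rearrangement of $\gamma$. This group lies in the degree equal to the number of
pairs $i<j$ with $\gamma_i<\gamma_j$.
\end{lema}

For $r\geq0$, $0\leq s\leq b$ and $0\leq t\leq a$ consider the bundle
$$
\mathcal B_{r,s,t}=\Lambda^r(\cS\otimes\cQ^*)\otimes\Lambda^s\cS\otimes
\Lambda^t\cQ^*\otimes\det\cQ .
$$
Below, $\qbin ms$ denotes the Gaussian binomial coefficient in the variable $q$.

\begin{prop}\label{prop:cohomology}
Put $m=a+s-t$. The group $H^j(\Gr,\mathcal B_{r,s,t})$ vanishes for $j\neq r$.
For $j=r$ it is a direct sum of $c_{r,s,t}$ copies of $\Lambda^mE$, where
\begin{equation}\label{eqn:c}
\sum_{r\geq0}c_{r,s,t}\,q^r=q^{st}\qbin ms\qbin{n-m}t .
\end{equation}
\end{prop}

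\pf By the Cauchy formula, $\Lambda^r(\cS\otimes\cQ^*)$ is the direct sum of the
bundles $S_{\lambda'}\cQ^*\otimes S_\lambda\cS$, where $\lambda$ runs over the
partitions of $r$ with at most $b$ rows and at most $a$ columns. For such a
summand the sequence $\gamma$ of Lemma~\ref{lem:bott} has the entries
$b-1+i-\lambda'_i$ $(1\leq i\leq a)$ in its first block and the entries
$\lambda_j+b-j$ $(1\leq j\leq b)$ in its second block. Together they form a
permutation of $\{0,\ldots,n-1\}$, see \cite{Ma}, I.(1.7). Let $B$ be the set of
entries of the second block. The map $\lambda\mapsto B$ is a bijection from the
partitions in the $b\times a$ rectangle to the $b$-element subsets of
$\{0,\ldots,n-1\}$, and
$$
|\lambda|=\mathrm{inv}(B):=\#\{(y,z)\mid 0\leq y<z,\ y\notin B,\ z\in B\}.
$$

We have $\Lambda^t\cQ^*\otimes\det\cQ\cong\Lambda^{a-t}\cQ$. By Pieri's rule,
tensoring our summand with $\Lambda^{a-t}\cQ\otimes\Lambda^s\cS$ gives one
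summand for each way of raising by $1$ exactly $a-t$ entries of the first block
and $s$ entries of the second block, so that both blocks remain strictly
decreasing. In all, $m$ entries are raised.

If an entry $y<n-1$ is raised and $y+1$ is not, then a repetition occurs and
there is no cohomology. So the raised entries must be the $m$ largest ones.
This choice is available exactly when $B$ contains $s$ of the $m$ largest
numbers. It does not change the relative order of the entries, so by
Lemma~\ref{lem:bott} it contributes $\Lambda^mE$ in degree
$\mathrm{inv}(B)=r$.

It remains to count these sets $B$. Such a set contains $s$ of the $m$ largest
numbers and omits $t$ of the $n-m$ smallest. The pairs $(y,z)$ inside the upper
group give the factor $\qbin ms$, and those inside the lower group give
$\qbin{n-m}t$. There are exactly $st$ pairs with $y$ in the lower group and $z$
in the upper group. \epf

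\section{Modules $M_a$}
\label{sec:generic}

We first resolve a generic form of the module $C_a$. Let
$$
\mathbb A=\mathrm{End}(E)\times E\times E^*
$$
be the space of triples $(X,v,\phi)$, and let $\cO$ be its coordinate ring. This
ring is graded by the three degrees in $X$, $v$ and $\phi$, and $GL(E)$ acts on
it. Define
$$
Z=\{(X,v,\phi,S)\in\mathbb A\times\Gr\mid X(S)\subset S,\ v\in S,\ \phi(S)=0\},
$$
let $\pi:Z\rightarrow\Gr$ be the projection, and put
$$
M_a=H^0(Z,\pi^*\det\cQ).
$$
The variety $Z$ is a subbundle of the trivial bundle $\mathbb A\times\Gr$. The
dual of the quotient bundle is
$$
\xi=(\cS\otimes\cQ^*)\oplus\cS\oplus\cQ^* ,
$$
where the three summands consist of linear forms in $X$, in $\phi$ and in $v$
respectively. We use the basic theorem of the geometric technique in the
following form.

\begin{lema}\label{lem:weyman}
{\bf (\cite{We}, Theorems~5.1.2 and 5.4.1)}
There is a complex $F_\bullet$ of free $\cO$-modules with the terms
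$$
F_i=\bigoplus_{j\geq0}H^j(\Gr,\Lambda^{i+j}\xi\otimes\det\cQ)\otimes\cO ,
$$
whose homology vanishes in positive degrees and equals $H^i(Z,\pi^*\det\cQ)$ in
degree $-i\leq0$. The differentials can be chosen to commute with $GL(E)$ and
to preserve the three gradings.
\end{lema}

\begin{prop}\label{prop:resolution}
The module $M_a$ has a $GL(E)$-equivariant free resolution
$0\rightarrow F_n\rightarrow\ldots\rightarrow F_0$, in which
$$
F_i=\bigoplus_{\substack{s+t=i\\ 0\leq s\leq b,\ 0\leq t\leq a}}\
\bigoplus_{r\geq0}\ (\Lambda^{a+s-t}E)^{\oplus c_{r,s,t}}\otimes\cO .
$$
The generators indexed by $(r,s,t)$ have degree $r$ in $X$, degree $s$ in
$\phi$ and degree $t$ in $v$.
\end{prop}

\pf The bundle $\Lambda^k\xi\otimes\det\cQ$ is the direct sum of the bundles
$\mathcal B_{r,s,t}$ with $r+s+t=k$. By Proposition~\ref{prop:cohomology},
$\mathcal B_{r,s,t}$ contributes only to the term $F_i$ with $i=k-r=s+t$. Hence
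$F_i=0$ for $i<0$ and for $i>a+b=n$, and Lemma~\ref{lem:weyman} applies. \epf

In particular $F_0=\Lambda^aE\otimes\cO$. The map $F_0\rightarrow M_a$ is an
equivariant isomorphism in degree zero, so after rescaling it is the natural
map, induced by $\Lambda^aE\rightarrow\Lambda^a\cQ$. We now find its kernel.

\begin{prop}\label{prop:presentation}
The kernel $N$ of $F_0\rightarrow M_a$ is the submodule $N'$ generated by the
elements
$$
X^rv\wedge\omega\quad(\omega\in\Lambda^{a-1}E),\qquad
\iota_{\phi X^r}\,\omega\quad(\omega\in\Lambda^{a+1}E),\qquad r\geq0 .
$$
\end{prop}

\pf At a point of $Z$ the vector $X^rv$ lies in $S$, so $X^rv\wedge\omega$ maps
to zero in $\Lambda^a(E/S)$. The form $\phi X^r$ vanishes on $S$, so the image
of $\iota_{\phi X^r}\omega$ is a contraction of an element of
$\Lambda^{a+1}(E/S)=0$. Hence $N'\subset N$.

Conversely, $N$ is the image of $F_1$. By Proposition~\ref{prop:resolution} it
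is generated by the images of $GL(E)$-equivariant polynomial families of linear
maps
$$
\Phi(X,v):\Lambda^{a-1}E\rightarrow\Lambda^aE,\qquad
\Psi(X,\phi):\Lambda^{a+1}E\rightarrow\Lambda^aE,
$$
where $\Phi$ is linear in $v$ and $\Psi$ is linear in $\phi$. We show that the
image of every such family lies in $N'$.

The invariants of a matrix $X$, of vectors $w$ and of covectors $\psi$ are
generated by the functions $\mathrm{tr}X^j$ and $\psi(X^jw)$, see \cite{Pr},
Section~12. For a sequence $\mathbf j=(j_1,\ldots,j_k)$ of nonnegative integers
define an operator on $\Lambda^kE\otimes\cO$ by
$$
D_{\mathbf j}(w_1\wedge\ldots\wedge w_k)=\sum_{\sigma\in S_k}
X^{j_{\sigma(1)}}w_1\wedge\ldots\wedge X^{j_{\sigma(k)}}w_k .
$$
Lift $\Phi$ and $\Psi$ to tensor powers, apply the description of invariants,
and antisymmetrize. We find that $\Phi$ is a linear combination of the maps
$\omega\mapsto X^rv\wedge D_{\mathbf j}\omega$, and that $\Psi$ is a linear
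combination of the maps $D_{\mathbf j}\circ\iota_{\phi X^r}$. In both cases the
coefficients are polynomials in the traces $\mathrm{tr}X^j$. So the image of
$\Phi$ lies in $N'$.

To treat $\Psi$, let $D_j$ be the derivation of $\Lambda E\otimes\cO$ which
extends $X^j$. The operator $D_{\mathbf j}$ is a symmetric polynomial in the $k$
commuting copies of $X$ acting on the tensor factors, and the $D_j$ are the
corresponding power sums. Therefore $D_{\mathbf j}$ is a polynomial in the
operators $D_j$. The identity
$$
D_j\circ\iota_{\phi X^r}=\iota_{\phi X^r}\circ D_j-\iota_{\phi X^{r+j}}
$$
shows that the submodule
$\sum_r\iota_{\phi X^r}(\Lambda^{a+1}E\otimes\cO)$ of $N'$ is stable under every
$D_j$. Hence it contains the image of $\Psi$. \epf

\section{Modules $C_a$}
\label{sec:main}

Consider the ring homomorphism $\cO\rightarrow R$ given by the substitution
\begin{equation}\label{eqn:special}
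X=\mathrm{diag}(x_1,\ldots,x_n),\qquad v=\sum_ie_i,\qquad \phi=\sum_ix_ie_i^* .
\end{equation}
It commutes with the subgroup $S_n\subset GL(E)$ of permutation matrices. It is
homogeneous if $X$, $\phi$ and the $x_i$ are given degree $1$ and $v$ is given
degree $0$. We call this grading the {\em $x$-degree}.

\begin{prop}\label{prop:special}
The complex $\bar F_\bullet=F_\bullet\otimes_{\cO}R$ is a graded
$S_n$-equivariant free resolution of $C_a$.
\end{prop}

\pf The substitution (\ref{eqn:special}) turns $X^rv\wedge(\,\cdot\,)$ into
$W_r$ and $\iota_{\phi X^r}$ into $J_r$. By Propositions~\ref{prop:split} and
\ref{prop:presentation} we obtain $H_0(\bar F_\bullet)=M_a\otimes_\cO R=C_a$.

The functions $\phi(X^rv)$ vanish on $Z$. So they annihilate $M_a$, and with it
all the modules $\mathrm{Tor}^{\cO}_i(M_a,R)=H_i(\bar F_\bullet)$. They
specialize to the power sums $p_{r+1}$, and $R/(p_1,\ldots,p_n)$ is finite
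dimensional. Thus $\bar F_\bullet$ is a complex
$0\rightarrow\bar F_n\rightarrow\ldots\rightarrow\bar F_0$ of finitely generated
graded free modules over a polynomial ring in $n$ variables, and its homology
has finite length. By the acyclicity lemma of Peskine and Szpiro (\cite{PS},
Lemme~1.8), such a complex has no homology in positive degrees. \epf

For $g\in S_n$ let $\chi_a(g;q)$ be the trace of $g$ on $C_a$, where the
variable $q$ records the $x$-degree.

\begin{prop}\label{prop:character}
For every $g\in S_n$, regarded as an operator on $E$,
$$
\sum_{a=0}^ny^aq^{\binom{a+1}2}\chi_a(g;q)=
\prod_{l=0}^n(1-yq^l)\cdot\sum_{j\geq0}y^j\,
\frac{\det(1-q^{j+1}g)}{\det(1-qg)} .
$$
\end{prop}

\pf Let $\tau_m$ be the trace of $g$ on $\Lambda^mE$. The graded trace of $g$ on
$R$ is $1/\det(1-qg)$. The generators of $\bar F_\bullet$ indexed by $(r,s,t)$
have $x$-degree $r+s$. Hence Proposition~\ref{prop:special} and (\ref{eqn:c})
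give
$$
\det(1-qg)\,\chi_a(g;q)=\sum_{s=0}^{n-a}\sum_{t=0}^a(-1)^{s+t}q^{s+st}
\qbin ms\qbin{n-m}t\tau_m,\qquad m=a+s-t .
$$
Multiply by $y^aq^{\binom{a+1}2}$ and sum over $a$. We take $m$, $t$ and
$i=m-s$ as new summation indices. They range over $0\leq m\leq n$,
$0\leq i\leq m$ and $0\leq t\leq n-m$. We have $a=i+t$ and
$$
\binom{a+1}2+s+st=m+\binom i2+\binom t2+(m+1)t .
$$
So the coefficient of $\tau_m$ is
$$
(-q)^m\sum_i(-y)^iq^{\binom i2}\qbin mi\
\sum_t(-yq^{m+1})^tq^{\binom t2}\qbin{n-m}t .
$$
By the $q$-binomial theorem this equals
$$
(-q)^m\prod_{l=0}^{m-1}(1-yq^l)\prod_{l=m+1}^{n}(1-yq^l)
=\frac{(-q)^m}{1-yq^m}\prod_{l=0}^n(1-yq^l).
$$
Finally,
$$
\sum_m\frac{(-q)^m\tau_m}{1-yq^m}=\sum_{j\geq0}y^j\sum_m(-q^{j+1})^m\tau_m
=\sum_{j\geq0}y^j\det(1-q^{j+1}g).
$$
\epf

We can now state and prove the two-sided Chevalley theorem.

\begin{theo}\label{thm:main}
The multiplicity of the irreducible representation $V_\lambda$ in the part of
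degree $d$ of $C$ is the number of standard Young tableaux $T$ of shape
$\lambda$ with
$$
2\,\maj(T)-\des(T)^2=d .
$$
In particular $C$ is the regular representation of $S_n$. Its top degree is
$\binom n2$, and its part of this degree is $V_\lambda$ for the hook
$\lambda=(\lceil n/2\rceil,1^{\lfloor n/2\rfloor})$.
\end{theo}

\pf Let $\chi^\lambda$ be the character of $V_\lambda$ and $s_\lambda$ the Schur
function. By the Frobenius formula,
$$
\frac{\det(1-q^{j+1}g)}{\det(1-qg)}
=\prod_{\ell}(1+q^\ell+\ldots+q^{j\ell})
=\sum_{\lambda\vdash n}\chi^\lambda(g)\,s_\lambda(1,q,\ldots,q^j),
$$
where $\ell$ runs over the lengths of the cycles of $g$. By
\cite{St99}, Proposition~7.19.12, we have
$$
s_\lambda(1,q,\ldots,q^j)=\sum_Tq^{\maj(T)}\qbin{j-\des(T)+n}n ,
$$
the sum being taken over the standard tableaux of shape $\lambda$. Equivalently,
$$
\prod_{l=0}^n(1-yq^l)\sum_{j\geq0}y^js_\lambda(1,q,\ldots,q^j)
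=\sum_Ty^{\des(T)}q^{\maj(T)} .
$$
Compare the coefficients of $y^a$ in Proposition~\ref{prop:character}. We see
that each tableau $T$ of shape $\lambda$ with $a$ descents contributes one copy
of $V_\lambda$ to $C_a$, in $x$-degree $\maj(T)-\binom{a+1}2$. The degree of
this copy in $A$ is
$$
2\left(\maj(T)-\binom{a+1}2\right)+a=2\,\maj(T)-a^2 .
$$
This proves the first assertion. The total multiplicity of $V_\lambda$ is the
number of standard tableaux of shape $\lambda$, so $C$ is the regular
representation.

A tableau with $a$ descents satisfies $\maj(T)\leq an-\binom{a+1}2$. Equality
holds only for the descent set $\{n-a,\ldots,n-1\}$. Exactly one tableau has
this descent set, and its shape is $(n-a,1^a)$. Hence the top degree of $C_a$,
for $a\leq n-1$, is
$$
a(2n-2a-1)=\binom n2-\frac{(n-2a)(n-2a-1)}2 .
$$
This is at most $\binom n2$, with equality exactly when
$a=\lfloor n/2\rfloor$. \epf

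\begin{exam}\label{exam:small}{\rm
By the Robinson--Schensted correspondence, the Hilbert series of $C$ is
$\sum_{\sigma\in S_n}z^{2\,\maj(\sigma)-\des(\sigma)^2}$, and the dimensions of
the summands $C_a$ are the Eulerian numbers. For $n=2,3,4$ the series are
$$
1+z,\qquad 1+2z+z^2+2z^3,\qquad 1+3z+3z^2+6z^3+5z^4+3z^5+3z^6 .
$$
}\end{exam}

The degree bound announced in the Introduction follows by averaging.

\begin{theo}\label{thm:gobel}
Let $G$ be a subgroup of $S_n$. As a bimodule over $\Gamma$, the algebra $A^G$
is minimally generated by $n!/|G|$ homogeneous elements, all of degree at most
$\binom n2$. Consequently
$$
\beta(G)\leq\max\left\{2n-1,\binom n2\right\}.
$$
\end{theo}

\pf The averaging operator $A\rightarrow A^G$ is a homomorphism of
$\Gamma$-bimodules. Hence
$(\Gamma_+A+A\,\Gamma_+)^G=\Gamma_+A^G+A^G\,\Gamma_+$, and
$$
A^G/(\Gamma_+A^G+A^G\,\Gamma_+)\cong C^G .
$$
By induction on the degree, homogeneous elements generate the bimodule $A^G$ if
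and only if their images span $C^G$. By Theorem~\ref{thm:main} this space has
dimension $n!/|G|$ and lies in degrees at most $\binom n2$. Bimodule generators,
together with $P_0,\ldots,P_{n-1}$, generate $A^G$ as an algebra. \epf

\section{Sharpness of the bound}
\label{sec:sharp}

Theorem~\ref{thm:gobel} makes two assertions, one about bimodule generators and
one about algebra generators. We discuss them separately.

\subsection{Bimodule generators}

Here the answer is complete. By Theorem~\ref{thm:main} and the proof of
Theorem~\ref{thm:gobel}, the degrees of a minimal system of generators of the
$\Gamma$-bimodule $A^G$ have the generating function
\begin{equation}\label{eqn:degrees}
\sum_{\lambda\vdash n}\dim V_\lambda^G\sum_{T}z^{2\,\maj(T)-\des(T)^2},
\end{equation}
where $T$ runs over the standard tableaux of shape $\lambda$. In particular we
have the following.

\begin{cor}
The $\Gamma$-bimodule $A^G$ needs a generator of degree $\binom n2$ if and only
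if $G$ fixes a nonzero vector of $V_\lambda$ for
$\lambda=(\lceil n/2\rceil,1^{\lfloor n/2\rfloor})$. So for no $n$ can the number
$\binom n2$ in the first assertion of Theorem~\ref{thm:gobel} be lowered.
\end{cor}

\subsection{Algebra generators}

Let $\beta_n$ be the largest value of $\beta(G)$ over all $G\subset S_n$.
Proposition~\ref{prop:gamma} and Theorem~\ref{thm:gobel} give the following.

\begin{cor}
If $n\leq4$ then $\beta_n=2n-1$. If $n\geq5$ then
$2n-1\leq\beta_n\leq\binom n2$.
\end{cor}

For comparison, (\ref{eqn:kkz}) gives the bounds $12$, $16$ and $27$ for
$n=4,5,6$, while ours are $7$, $10$ and $15$.

Our method does not close the gap for $n\geq5$. In the commutative case
G\"obel's bound is attained by the alternating group, because the sign
representation sits in the top degree of the coinvariant algebra. In $C$ the
sign representation sits in degree $2\binom n2-(n-1)^2=n-1$. By
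(\ref{eqn:degrees}), the skew invariants of the alternating group (studied in
detail in \cite{KKZ}) are generated by $\Gamma$ and one element of degree $n-1$.
So the classical extremal example has no skew counterpart.

\bigskip\noindent{\bf Question}: Is $\beta_n=o(n^2)$?

\section{Relatives of $C$}
\label{sec:relatives}

For an intransitive group one can replace $\Gamma$ by the algebra generated by
the power sums of the separate orbits. This gives a better bound.

\begin{prop}
If $G\subset S_n$ has orbits of sizes $n_1\geq\ldots\geq n_k$, then
$$
\beta(G)\leq\max\left\{2n_1-1,\ \sum_{i=1}^k\binom{n_i}2\right\}.
$$
\end{prop}

\pf Let $A^{(i)}$ be the subalgebra generated by the variables of the $i$-th
orbit. Let $P^{(i)}_r$, for $0\leq r<n_i$, be its odd power sums, and let
$C^{(i)}$ be its space of two-sided coinvariants. Multiplication identifies
$A^{(1)}\otimes\ldots\otimes A^{(k)}$ with $A$ as a graded vector space. The
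element $P_r^{(i)}$ anticommutes with the variables of the other orbits. So on a
product of homogeneous factors, left or right multiplication by $P_r^{(i)}$ acts
on the $i$-th factor only, up to a sign. It follows that the quotient of $A$ by
all left and right multiples of the $P_r^{(i)}$ is
$C^{(1)}\otimes\ldots\otimes C^{(k)}$. By Theorem~\ref{thm:main} its top degree
is $\sum_i\binom{n_i}2$. The elements $P_r^{(i)}$ are $G$-invariant and have
degree at most $2n_1-1$, so we can finish as in Theorem~\ref{thm:gobel}. \epf

The space $C$ is also close to the {\em superspace coinvariant ring}
$$
SR_n=(R\otimes\Lambda E)\Big/\sum_{r\geq0}
\Big(p_{r+1}(R\otimes\Lambda E)+W_r(R\otimes\Lambda E)\Big).
$$
Rhoades and Wilson \cite{RW} determined its Hilbert series and showed that its
dimension is the number of ordered set partitions of an $n$-element set. Since
$J_rW_s+W_sJ_r=p_{r+s+1}$, the contractions $J_r$ act on $SR_n$, and
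Proposition~\ref{prop:split} says that
$$
C=SR_n\Big/\sum_{r\geq0}J_r(SR_n).
$$
The adjoints of the $J_r$ are the higher exterior derivatives which appear in
the work of Swanson and Wallach \cite{SW} and in \cite{RW}. Thus
Theorem~\ref{thm:main} also describes the minimal generators of $SR_n$ as a
module over the algebra of these contractions. They form a single copy of the
regular representation, in which a tableau $T$ has exterior degree $\des(T)$ and
polynomial degree $\maj(T)-\binom{\des(T)+1}2$.

\end{document}
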